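# The diffusion expansion of the damped wave equation is a geometric series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a nonnegative selfadjoint operator. Sobajima proved that every solution of $u''+u'+Au=0$ with data in the energy space has an asymptotic expansion to all orders in terms of $e^{-tA}$. We give a short, self-contained proof. It rests on one observation: the profiles are the integrals, over a fixed circle, of the terms of a geometric progression. The proof also bounds the constant at order $n$ explicitly, and this bound is optimal up to a factor exponential in $n$.

## 1. The theorem

Let $A$ be a nonnegative selfadjoint operator in a real or complex Hilbert space $H$. Put

$$
\mathcal H=D(A^{1/2})\times H,\qquad
\|(u_0,u_1)\|_{\mathcal H}^2=\|u_0\|^2+\|A^{1/2}u_0\|^2+\|u_1\|^2 .
$$

For $(u_0,u_1)\in\mathcal H$, let $u$ be the weak solution of

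$$
u''+u'+Au=0,\qquad (u,u')(0)=(u_0,u_1).
$$

This means that $(u,u')(t)=e^{t\mathcal L}(u_0,u_1)$, where $\mathcal L(f,g)=(g,-Af-g)$ has domain $D(A)\times D(A^{1/2})$. Write $E(f;t)=\|f'(t)\|^2+\|A^{1/2}f(t)\|^2$. Sobajima's profiles are

$$
v_\ell(t)=A^\ell\left(\sum_{j=0}^{\ell}\binom{2\ell}{\ell+j}\frac{(-tA)^j}{j!}e^{-tA}(u_0+u_1)
-\sum_{k=0}^{\ell-1}\binom{2\ell-1}{\ell+k}\frac{(-tA)^k}{k!}e^{-tA}u_0\right) \tag{1}
$$

for $\ell\ge0$, and $V_n=\sum_{\ell<n}v_\ell$. Empty sums are zero, so $v_0(t)=e^{-tA}(u_0+u_1)$ and $V_0=0$.

Throughout, $X\lesssim Y$ means $X\le CY$ with an **absolute** constant $C$. In particular, $C$ does not depend on $A$, $t$, $n$, $\ell$ or the data.

**Theorem.** *For all integers $n\ge0$, all $t\ge1$ and all $(u_0,u_1)\in\mathcal H$,*

$$
\|u(t)-V_n(t)\|^2+tE(u-V_n;t)\ \lesssim\ (36^n\,n!)^2\,t^{-2n}\,\|(u_0,u_1)\|_{\mathcal H}^2 . \tag{2}
$$

With an unspecified constant depending on $n$, this is the main theorem of Sobajima [8, Theorem 1.1].

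### Previous results

Ikehata and Nishihara [2] estimated $\|u-v_0\|$ with a logarithmic loss. Chill and Haraux [1] obtained the optimal rate $t^{-1}$. Radu, Todorova and Yordanov [6] refined this estimate by keeping the heat semigroup on the right-hand side. The comparison with the leading profile has been extended to noncommuting damping by Nishiyama [5], and to Banach spaces by Król, Latushkin and Tomilov [3].

For $A=-\Delta$ on $\mathbb R^N$, Takeda [9] and Michihisa [4] obtained expansions of all orders by Taylor expansion of the Fourier symbol. For general $A$, Sobajima [7] found the closed form (1) and proved an expansion for sufficiently regular data.

To my knowledge, the only previous proof of the full theorem is the one in [8]. It writes the remainder as the $n$th time derivative of the solution of an auxiliary inhomogeneous wave equation, which is estimated by an induction on weighted energy inequalities. It then removes the regularity assumption by a resolvent decomposition $1=I_n+A^nJ_n$ and a further induction that gives the decay of $A^nJ_nu$.

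### What is new

The new ingredient is the integral formula (4) for the profiles. This one formula both bounds the profiles and sums them. The proof therefore needs no induction, auxiliary equation or resolvent decomposition, and no Taylor remainder estimate. It treats all $n$ at once and uses no result from the papers above. The explicit dependence on $n$ in (2) and the complements in Section 3 are also not contained in [8].

The other ingredients are standard. Spectral splitting into low and high frequencies is used for this equation in [1, 6]. The energy functional in Step 3 is a classical one, used also in [8]. Summing a geometric series under Cauchy's integral is the device behind the classical proof of Lagrange's expansion theorem [10, §7.32].

## 2. Proof of the theorem

We first treat the scalar case $H=\mathbb C$, $A=\lambda\ge0$, $(u_0,u_1)=(a,b)$. For $t\ge 1$, put

$$
N(f)=\big(|f(t)|^2+t|f'(t)|^2+t\lambda|f(t)|^2\big)^{1/2},\qquad
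m=\big((1+\lambda)|a|^2+|b|^2\big)^{1/2}.
$$

Note that $N$ is a seminorm. In Steps 1–3 we prove

$$
N(u-V_n)\ \lesssim\ (9\lambda)^ne^{-t\lambda/4}\,(|a|+|b|)+e^{-t/20}\,m . \tag{3}
$$

### Step 1. The profiles

Let $\Gamma$ be the positively oriented circle $|z-1|=\frac12$. Then

$$
\boxed{\;v_\ell(t)=\frac1{2\pi i}\oint_\Gamma\left(\frac{\lambda z^2}{z-1}\right)^{\ell}\Big(b+\frac az\Big)\,e^{-t\lambda z}\,\frac{dz}{z-1}\;} \tag{4}
$$

To see this, put $z=1+w$, so that $b+a/z=(a+b)-aw/(1+w)$. By Cauchy's formula, the right-hand side of (4) is $\lambda^\ell e^{-t\lambda}$ times the coefficient of $w^\ell$ in

$$
\big[(a+b)(1+w)^{2\ell}-aw(1+w)^{2\ell-1}\big]\,e^{-t\lambda w}.
$$

This is exactly (1), because $\binom{2\ell}{\ell-j}=\binom{2\ell}{\ell+j}$ and $\binom{2\ell-1}{\ell-1-k}=\binom{2\ell-1}{\ell+k}$.

On $\Gamma$ we have $\frac12\le\operatorname{Re}z\le|z|\le\frac32$, so $|\lambda z^2/(z-1)|\le9\lambda/2$. Hence (4) gives

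$$
|\partial_t^kv_\ell(t)|\le(3\lambda/2)^k\,(9\lambda/2)^\ell\,e^{-t\lambda/2}\,(2|a|+|b|),\qquad k=0,1. \tag{5}
$$

Since $t\ge1$, we have $1+t\lambda^2+t\lambda\le 1+(t\lambda)^2+t\lambda\lesssim e^{t\lambda/2}$. Therefore

$$
N(v_\ell)\ \lesssim\ 2^{-\ell}\,(9\lambda)^\ell\,e^{-t\lambda/4}\,(|a|+|b|). \tag{6}
$$

We shall sum (6) over $\ell\ge n$ if $9\lambda\le1$, and over $\ell<n$ if $9\lambda>1$. In both cases every term has $(9\lambda)^\ell\le(9\lambda)^n$. As $\sum2^{-\ell}\le2$, the sum is controlled by the first term on the right of (3).

### Step 2. The case $9\lambda\le1$

Let $\alpha=\frac12(1-\sqrt{1-4\lambda})$ and $\beta=\frac12(1+\sqrt{1-4\lambda})$. Then $\alpha+\beta=1$, $\alpha\beta=\lambda$, and $0\le\alpha<\frac16<\frac56<\beta\le1$. The solution is

$$
u(t)=\frac{b+\beta a}{\beta-\alpha}\,e^{-\alpha t}+f(t),\qquad
f(t)=-\frac{b+\alpha a}{\beta-\alpha}\,e^{-\beta t}.
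$$

The ratio in (4) has modulus at most $\frac12$, so we may sum the geometric series under the integral. Since $z-1-\lambda z^2=(\beta z-1)(1-\alpha z)$, we get

$$
\sum_{\ell=0}^\infty v_\ell(t)
=\frac1{2\pi i}\oint_\Gamma\frac{(b+a/z)\,e^{-t\lambda z}}{(\beta z-1)(1-\alpha z)}\,dz
=\frac{b+\beta a}{\beta-\alpha}\,e^{-\alpha t}.
$$

The last equality is Cauchy's formula at $z=1/\beta$, the only singularity inside $\Gamma$. Thus

$$
u-V_n=f+\sum_{\ell\ge n}v_\ell ,
$$

and by (5) the series can be differentiated term by term. We have $N(f)\lesssim\sqrt t\,e^{-5t/6}m\lesssim e^{-t/20}m$, so summing (6) over $\ell\ge n$ proves (3).

### Step 3. The case $9\lambda>1$

Now $u$ itself decays exponentially. Let

$$
F=|u'+\tfrac12u|^2+(\lambda+\tfrac14)|u|^2,
$$

which is comparable to $|u'|^2+(1+\lambda)|u|^2$ with absolute constants. We have $F\le2|u'|^2+(\lambda+\frac34)|u|^2$ and $\lambda+\frac34\le8\lambda$. The equation therefore gives

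$$
F'=-|u'|^2-\lambda|u|^2\le-F/8 .
$$

Hence $N(u)\lesssim\sqrt{tF(t)}\lesssim\sqrt t\,e^{-t/16}m\lesssim e^{-t/20}m$. Since $N(u-V_n)\le N(u)+\sum_{\ell<n}N(v_\ell)$, summing (6) over $\ell<n$ proves (3).

### Step 4. Conclusion

Apply $x^ne^{-x}\le n!$ in (3), with $x=t\lambda/4$ and with $x=t/20$. This gives

$$
N(u-V_n)\ \lesssim\ 36^n\,n!\;t^{-n}\,m, \tag{7}
$$

which is the theorem in the scalar case.

In the general case, complexify $H$ if it is real. By the spectral theorem we may assume that $H=L^2(X,\mu)$ and that $A$ is multiplication by a measurable function $\lambda:X\to[0,\infty)$. For fixed $t$ and almost every $x$, the values of $u,u',V_n,V_n'$ at $x$ are those of the scalar problem with parameters $\lambda(x),u_0(x),u_1(x)$.

For $V_n$ and $V_n'$, this is the functional calculus. For $(u,u')$, it holds when the data are supported in $\{\lambda\le R\}$, because on that invariant subspace $\mathcal L$ is bounded and $e^{t\mathcal L}$ is its exponential series. It follows for all data by letting $R\to\infty$.

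Squaring (7) and integrating over $X$ gives (2). ∎

## 3. Complements

The proof of the theorem is complete. We record two consequences and show that the factorial in (2) is necessary. Let $R_n(t)$ denote the square root of the left-hand side of (2).

**Corollary.** *For $n\ge0$, $t\ge1$ and $(u_0,u_1)\in\mathcal H$,*

$$
R_n(t)\ \lesssim\ 72^n\,n!\;t^{-n}\big(\|e^{-tA/8}u_0\|+\|e^{-tA/8}u_1\|\big)+e^{-t/20}\|(u_0,u_1)\|_{\mathcal H}, \tag{8}
$$

*and*

$$
R_{\lfloor t/100\rfloor}(t)\ \lesssim\ e^{-t/100}\,\|(u_0,u_1)\|_{\mathcal H}. \tag{9}
$$

*Proof.* For (8), use $(9\lambda)^ne^{-t\lambda/8}\le72^nn!\,t^{-n}$ in (3) and take $L^2(X,\mu)$ norms. For (9), take $n=\lfloor t/100\rfloor$ in (2) and note that $36^nn!\,t^{-n}\le(36n/t)^n\le e^{-n}$. ∎

Estimate (8) is an all-order estimate of the type proved for the first profile in [6]. It transfers decay estimates for $e^{-tA}$ directly to the remainder. For the Dirichlet Laplacian, inserting the heat semigroup bounds quoted in [8] gives Corollaries 1.2 and 1.3 of that paper. Estimate (9) says that the expansion is exponentially accurate when truncated at a suitable order proportional to $t$.

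**Proposition.** *Suppose that $R_n(t)\le K_nt^{-n}\|(u_0,u_1)\|_{\mathcal H}$ for all $A$, all data and all $t\ge1$. Then $K_n\ge n!/(4n+2)$.*

*Proof.* Fix $s>0$. For $t\ge1$, take $H=\mathbb R$, $A=s/t$ and $(u_0,u_1)=(0,1)$. By (1) and the Leibniz rule,

$$
t^nv_n(t)=\varphi(s):=\frac1{n!}\frac{d^n}{ds^n}\big(s^{2n}e^{-s}\big).
$$

The theorem at order $n+1$ is uniform in $A$, so $t^n(u-V_n)(t)\to\varphi(s)$ as $t\to\infty$. Hence $|\varphi(s)|\le K_n$ for every $s>0$. Integrating by parts $n$ times and using $\binom{2n}{n}\ge4^n/(2n+1)$, we obtain

$$
K_n\ge\int_0^\infty e^{-s}\varphi(s)\,ds=\frac1{n!}\int_0^\infty s^{2n}e^{-2s}\,ds=\frac{(2n)!}{2^{2n+1}\,n!}\ge\frac{n!}{4n+2}.\qquad∎
$$
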